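\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}_{I,J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Gr}{\binom{[n]}{m}}
\newcommand{\sump}{\sum_{i=1}^{2u}\binom{p_i}{2}}

\title{Weak Separation, Balanced Pairs and Square Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farber and Galashin proved that the $m$-element subsets of $[n]$ that are weakly separated from both members of a balanced pair $I,J$ form a pure domain, and they computed its rank. We give a short proof of their theorem in full generality. We complete each maximal weakly separated collection in this domain to a maximal weakly separated collection in $\Gr$ by adding an explicit family of sets, which we count directly. The only result used without proof is the purity of $\Gr$. The same argument gives the formula of Farber and Galashin for the cluster distance, and their upper bound for unbalanced pairs.
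\end{abstract}

\maketitle

\section{Introduction}

Weak separation goes back to the work of Leclerc and Zelevinsky~\cite{LZ} on quasicommuting quantum minors. Their purity conjecture, in the form studied by Scott~\cite{Sc}, says that a weakly separated collection of $m$-element subsets of $[n]=\{1,\dots,n\}$ which cannot be enlarged has exactly $m(n-m)+1$ members. It is now a theorem of Danilov, Karzanov and Koshevoy~\cite{DKK10} and of Oh, Postnikov and Speyer~\cite{OPS}. Such collections index the clusters of Pl\"ucker coordinates on the Grassmannian~\cite{Sc2,OPS}. Farber and Galashin~\cite{FG} asked how many members two of them can share if one must contain a set $I$ and the other a set $J$. For \emph{balanced} pairs they answered the question by proving that the collection $\A$ of sets weakly separated from both $I$ and $J$ is a pure domain of an explicit rank.

The proof in~\cite{FG}, which is the only one we know of, combines several theories. Given a maximal collection $\W\subset\A$, it builds a closed curve from the purity theorem for chord separation~\cite{G}. It then places $\W$ outside this curve by a geometric argument and applies the results of~\cite{DKK14} on generalized cyclic patterns. Finally, it uses plabic graphs to identify the inside of the curve with a positroid domain of~\cite{OPS}.

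In this paper we derive the theorem directly from the purity of $\Gr$. The symmetric difference of $I$ and $J$ falls into blocks. A shortest-cycle argument orders each block so that $\W$ is weakly separated from every set between $I\cap J$ and $I\cup J$ that meets the blocks in initial segments. Among these sets we single out a collection $\St$, and a minimal-counterexample argument with one square move shows that $\W\cup\St$ is maximal in $\Gr$. It then remains to count $\St$. No curves, tilings, plabic graphs or positroids appear, and we do not use the connectivity of maximal collections under mutations.

Several ingredients have earlier sources. Our description of the elements of $\A$ is a version of~\cite[Lemma~7.1]{FG}, and the idea of ordering the blocks comes from the chains of~\cite[Lemma~9.1]{FG}, which have a precursor in~\cite[Section~3]{LZ}. Gluing an inner collection to an outer one and subtracting their sizes is the method of~\cite{DKK13,DKK14}, also followed in~\cite{FG}. Square moves are used to propagate weak separation in~\cite[Section~6]{DKK13}. When its members are recorded by the sizes of their intersections with the blocks, $\St$ becomes the standard basis for tropical Pl\"ucker functions on a slice of a box~\cite{DKK07}, and our induction is modeled on the proof of~\cite[Proposition~2.1]{DKK07}. We prove everything that we need from these sources.

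Section~\ref{sec:prelim} recalls the definitions and the square move, and Section~\ref{sec:main} states the results. We describe the elements of $\A$ in Section~\ref{sec:description} and prove the main theorem in Section~\ref{sec:proof}. Section~\ref{sec:unbalanced} treats unbalanced pairs.

\section{Preliminaries}\label{sec:prelim}

We place $1,\dots,n$ clockwise on a circle and write $\Gr$ for the collection of $m$-element subsets of $[n]$. Arcs of the circle always have their endpoints outside $[n]$. For an arc $H$, the phrase ``$A\subset B$ \emph{on} $H$'' means $A\cap H\subset B$. We abbreviate $T\cup\{a,b\}$ to $Tab$.

\begin{dfn}
Two sets $A,B\in\Gr$ \emph{cross} if there are cyclically ordered $a,b,c,d$ with $a,c\in A\setminus B$ and $b,d\in B\setminus A$. Otherwise they are \emph{weakly separated}. Equivalently, they are weakly separated if $B\subset A$ on some arc and $A\subset B$ on the complementary arc.

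A collection is \emph{weakly separated} if no two of its members cross. A collection $\mathcal D\subset\Gr$ is a \emph{pure domain of rank $r$} if every weakly separated subcollection of $\mathcal D$ that is maximal by inclusion has $r$ members.
\end{dfn}

Here is the one result that we quote without proof.

\begin{thm}[{\cite{DKK10}, \cite[Theorem~3.3]{OPS}}]\label{thm:purity}
The collection $\Gr$ is a pure domain of rank $m(n-m)+1$.
\end{thm}

The next lemma is the reason why the square move $Tac\leftrightarrow Tbd$ preserves weak separation. It is due to Leclerc and Zelevinsky~\cite{LZ} and Scott~\cite{Sc}; we include a proof for completeness.

\begin{lemma}\label{lemma:square}
Let $T\in\binom{[n]}{m-2}$, and let $a,b,c,d\notin T$ be cyclically ordered. If $R\in\Gr$ crosses $Tbd$, then either $R=Tac$ or $R$ crosses one of $Tab$, $Tbc$, $Tcd$, $Tda$.
\end{lemma}

\begin{proof}
Put $Z=Tbd$, and choose two-element sets $A\subset R\setminus Z$ and $B\subset Z\setminus R$ that form crossing chords. Suppose that $A\ne\{a,c\}$ and $B\ne\{b,d\}$. Add to $Z$ an element of $\{a,c\}\setminus A$ and delete an element of $\{b,d\}\setminus B$. The result is one of the four listed sets, and the same chords show that it crosses $R$. If $|R\setminus Z|=|Z\setminus R|\ge3$, we can always reach this situation: a third element of $R\setminus Z$ may replace the endpoint of $A$ on its side of $B$, and then $B$ may be changed in the same way.

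So let $R\setminus Z=A$ and $Z\setminus R=B$, with $A=\{a,c\}$ or $B=\{b,d\}$. Taking complements interchanges these two cases, so assume $A=\{a,c\}$. If also $B=\{b,d\}$, then $R=Tac$. Otherwise we may assume by symmetry that $b\notin B$. Then $R\setminus Tcd=\{a,b\}$ and $R\setminus Tda=\{b,c\}$, while $Tcd\setminus R=Tda\setminus R=B$. The chord $B$ crosses $\{a,c\}$, so it crosses $\{a,b\}$ or $\{b,c\}$.
\end{proof}

For $I,J\in\Gr$, let $\A\subset\Gr$ consist of the sets that cross neither $I$ nor $J$. The \emph{cluster distance} of~\cite{FG} is
\[
d(I,J)=m(n-m)+1-\max\{|\W| : \W\subset\A\text{ is weakly separated}\}.
\]

\section{Main results}\label{sec:main}

Fix distinct sets $I,J\in\Gr$ and put
\[
K=I\cap J,\qquad L=I\cup J,\qquad D=L\setminus K,\qquad k=|I\setminus J|.
\]
Thus $|K|=m-k$, $|L|=m+k$ and $|D|=2k$. The set $D$ inherits a cyclic order from $[n]$.

\begin{dfn}
The \emph{blocks} are the maximal cyclic intervals of $D$ that are contained in $I$ or in $J$. We list them clockwise as $P_1,\dots,P_{2u}$ and put $p_i=|P_i|$. The pair $I,J$ is \emph{balanced} if $p_i+p_j<k$ whenever $i\ne j$.
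\end{dfn}

The blocks lie alternately in $I\setminus J$ and $J\setminus I$, so $p_i\le k$ for all $i$. The sets $I$ and $J$ cross exactly when $u\ge2$, and this is the case for every balanced pair.

\begin{thm}[{\cite[Theorem~3.8]{FG}}]\label{thm:main}
If the pair $I,J\in\Gr$ is balanced, then $\A$ is a pure domain of rank
\[
m(n-m)-k^2+2k+\sump.
\]
\end{thm}

For $n=2k$ and $J=[2k]\setminus I$ the rank is $2k+\sum_i\binom{p_i}{2}$, which is~\cite[Theorem~3.2]{FG}. Our argument also gives the following.

\begin{thm}[{cf.\ \cite[Theorem~3.9]{FG}}]\label{thm:distance}
If $I$ and $J$ cross, then
\[
d(I,J)\le (k-1)^2-\sump,
\]
with equality if the pair is balanced.
\end{thm}

From now on we assume that $I$ and $J$ cross.

\section{Description of the elements of $\A$}\label{sec:description}

\begin{lemma}\label{lemma:arcs}
Suppose that $I,J$ is balanced, and let $R\in\A$. The circle can be cut into four arcs $X,U,Y,V$, in clockwise order, such that
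\begin{enumerate}[label=\textup{(\alph*)}]
\item $L\subset R$ on $U$, and $R\subset K$ on $V$;
\item $K\subset R\subset L$ on $X$ and on $Y$, and each of these two arcs meets at most one block;
\item there are elements $s\in U\cap(R\setminus K)$ and $t\in V\cap(L\setminus R)$, neither of which belongs to a block that meets $X\cup Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an arc $H_I$ with $I\subset R$ on $H_I$ and $R\subset I$ on its complement. Choose $H_J$ likewise for $J$. After a small perturbation their four endpoints are distinct and cut the circle into four arcs. The number of arcs among $H_I,H_J$ that cover a moving point changes by one at each endpoint. Hence two opposite arcs, which we call $X$ and $Y$, are covered exactly once. On each of them $I\subset R\subset J$ or $J\subset R\subset I$. So $K\subset R\subset L$ there, and the arc avoids $I\setminus J$ or $J\setminus I$. This gives (b). Each of the other two arcs is either covered twice, and then $L\subset R$ on it, or not covered, and then $R\subset K$ on it.

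Let $E$ be the union of the blocks that meet $X\cup Y$. Since the pair is balanced, $|E|<k$. Both $R\setminus K$ and $L\setminus R$ have at least $k$ elements, so we can pick $s\in(R\setminus K)\setminus E$ and $t\in(L\setminus R)\setminus E$. By (b), neither lies in $X\cup Y$. Therefore $s$ lies in an arc $U$ that is covered twice, and $t$ lies in an arc $V$ that is not covered. Exchanging the names $X$ and $Y$ if necessary, we obtain the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Plan of the proof}

Suppose that each block carries a linear order $\prec$, which need not be the clockwise one. Extend it to $D$ by declaring $P_1\prec P_2\prec\dots\prec P_{2u}$. Note that elements $a\prec b\prec c\prec d$ from four different blocks are cyclically ordered in $[n]$.

\begin{dfn}
A set $Z\in\Gr$ is \emph{packed} if $K\subset Z\subset L$ and $Z\cap P$ is an initial segment of $(P,\prec)$ for every block $P$. An \emph{alternation} of $Z$ is a quadruple $a\prec b\prec c\prec d$ from four different blocks with $a,c\notin Z$ and $b,d\in Z$. A packed set is \emph{standard} if it has no alternation. We write $\St$ for the collection of standard sets.
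\end{dfn}

A packed set $Z$ is determined by the numbers $|Z\cap P_i|$. The sets $I$ and $J$ are packed for every choice of the orders. The theorem follows from three lemmas.

\begin{lemma}\label{lemma:order}
Suppose that $I,J$ is balanced, and let $\W\subset\A$ be weakly separated. The orders on the blocks can be chosen so that no member of $\W$ crosses a packed set.
\end{lemma}

\begin{lemma}\label{lemma:standard}
For any choice of the orders, $\St$ is weakly separated. If a set $R\in\Gr\setminus\St$ crosses no standard set, then it crosses no packed set, and in particular $R\in\A$.
\end{lemma}

\begin{lemma}\label{lemma:count}
For any choice of the orders,
\[
|\St|=k^2+1-\sump\qquad\text{and}\qquad|\St\cap\A|\ge2k.
\]
If $I,J$ is balanced, then $|\St\cap\A|=2k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\W$ be a maximal weakly separated collection in $\A$, and order the blocks as in Lemma~\ref{lemma:order}. By Lemmas~\ref{lemma:order} and~\ref{lemma:standard}, $\W\cup\St$ is weakly separated. A set $R\notin\St$ that crosses no member of $\W\cup\St$ lies in $\A$ by Lemma~\ref{lemma:standard}, and hence in $\W$ by maximality. Thus $\W\cup\St$ is maximal in $\Gr$, and it has $m(n-m)+1$ members by Theorem~\ref{thm:purity}. The maximality of $\W$ also gives $\St\cap\W=\St\cap\A$. By Lemma~\ref{lemma:count},
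\[
|\W|=m(n-m)+1-|\St|+2k=m(n-m)-k^2+2k+\sump.\qedhere
\]
\end{proof}

\begin{example}
Following~\cite[Example~3.4]{FG}, take $I=\{1,2,4,6,8\}$ and $J=[10]\setminus I$. Let $\W$ consist of the ten cyclic intervals of length $5$ together with $\{1,2,3,4,9\}$ and $\{1,3,4,5,6\}$. The only blocks with more than one element are $\{1,2\}$ and $\{9,10\}$, and the orders $1\prec2$ and $9\prec10$ satisfy Lemma~\ref{lemma:order}. There are $24$ standard sets. They include all members of $\W$ except $\{2,3,4,5,6\}$ and $\{1,2,3,4,10\}$, so $|\W\cup\St|=26=5\cdot5+1$.
\end{example}

\subsection*{Proof of Lemma~\ref{lemma:order}}

For each $R\in\W$, fix arcs $X_R,U_R,Y_R,V_R$ and elements $s_R,t_R$ as in Lemma~\ref{lemma:arcs}. In this proof the words ``before'', ``between'' and ``last'' refer to the clockwise order. If $X_R$ or $Y_R$ meets a block, then it avoids all other blocks, so it runs through an interval of that block in this order.

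For elements $a,b$ of a block $P$, write $a\to b$ if there is $R\in\W$ with $a\in R$ and $b\notin R$ such that
\begin{center}
either $a,b\in X_R$ and $a$ is before $b$,\quad or $a,b\in Y_R$ and $b$ is before $a$.
\end{center}
We show in three steps that this relation has no directed cycles.

\smallskip
(i) \emph{If $a\to c$ and $b\in P$ is between $a$ and $c$, then $a\to b$ or $b\to c$.} Indeed, a set $R$ that gives $a\to c$ gives $a\to b$ if $b\notin R$, and gives $b\to c$ if $b\in R$.

\smallskip
(ii) \emph{We cannot have both $a\to b$ and $b\to a$.} Suppose that $R$ and $R'$ give these two relations, with $a$ before $b$. Then $a\in R\setminus R'$ and $b\in R'\setminus R$, and both elements lie in $X_R\cap Y_{R'}$. Parts (a) and (b) of Lemma~\ref{lemma:arcs} give
\begin{align}
L\setminus P\subset R&\ \text{ on }X_R\cup U_R, & R'\subset K\cup P&\ \text{ on }Y_{R'}\cup V_{R'},\label{eq:forward}\\
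L\setminus P\subset R'&\ \text{ on }U_{R'}\cup Y_{R'}, & R\subset K\cup P&\ \text{ on }V_R\cup X_R.\label{eq:backward}
\end{align}
Walk clockwise from $b$, and let $c$ be the first of $s_R$, $t_{R'}$ that is reached. Then $c$ lies in both arcs in~\eqref{eq:forward}. By part (c), $s_R\in R\setminus(K\cup P)$ and $t_{R'}\in(L\setminus P)\setminus R'$, so in either case $c\in R\setminus R'$. Similarly, walk counterclockwise from $a$, and let $d$ be the first of $s_{R'}$, $t_R$ that is reached. Then~\eqref{eq:backward} gives $d\in R'\setminus R$. The elements $d,a,b,c$ occur in this order along the arc $V_R\cup X_R\cup U_R$. Hence $R$ crosses $R'$, a contradiction.

\smallskip
(iii) \emph{There is no directed cycle.} Take a shortest one. By (ii) it has length at least three. Let $c$ be its last element in $P$, and let $a\to c\to b$ be the two arrows of the cycle at $c$. Either $b$ is between $a$ and $c$, or $a$ is between $b$ and $c$. Since (ii) excludes $b\to c$ and $c\to a$, in both cases (i) gives $a\to b$. Omitting $c$ now produces a shorter cycle.

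\smallskip
We may therefore order each block so that $a\to b$ implies $a\prec b$. Let $R\in\W$, and let $Z$ be packed. Suppose that $a\in R\setminus Z$ and $b\in Z\setminus R$ both lie in $X_R$ or both lie in $Y_R$. By Lemma~\ref{lemma:arcs}(b) they belong to the same block. As $Z$ is packed, we have $b\prec a$, so $a\to b$ fails. Thus along $X_R$ the elements of $Z\setminus R$ come before those of $R\setminus Z$, and along $Y_R$ they come after them. Moreover, $Z\subset R$ on $U_R$ and $R\subset Z$ on $V_R$. So an arc that starts in $X_R$, runs through $U_R$ and ends in $Y_R$ separates $R\setminus Z$ from $Z\setminus R$. \qed

\subsection*{Proof of Lemma~\ref{lemma:standard}}

We first observe:
\begin{enumerate}
\item[($*$)] \emph{If four elements show that two packed sets $Z,Z'$ cross, then they lie in four different blocks.}
\end{enumerate}
Indeed, the four elements lie in $D$. Initial segments are nested, so no block meets both $Z\setminus Z'$ and $Z'\setminus Z$. Thus no block contains two consecutive elements of the four. A block containing two opposite ones would contain a third, being a cyclic interval of $D$, so this is impossible too.

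When the four elements in ($*$) are listed in the order $\prec$, they form an alternation of $Z$ or of $Z'$. Hence $\St$ is weakly separated.

Assign the \emph{positions} $1,\dots,2k$ to the elements of $D$ in the order $\prec$, to which ``first'' and ``last'' now refer. For a packed set $Z$, let $\alpha(Z)$ be the first position not occupied by $Z$, let $\omega(Z)$ be the last occupied position, and let $\sigma(Z)$ be the sum of the occupied positions. Call one packed set \emph{simpler} than another if its pair $(\omega-\alpha,\,-\sigma)$ is lexicographically smaller. We claim:
\begin{enumerate}
\item[($**$)] \emph{A packed set $Z$ that is not standard can be written as $Tbd$, with $a,b,c,d\notin T$ cyclically ordered, so that $Tab$, $Tbc$, $Tcd$, $Tda$ and $Tac$ are all packed and simpler than $Z$.}
\end{enumerate}
Take an alternation $a,b,c,d$ of $Z$. We may assume that $a$ is the first element of $D\setminus Z$ and that $d$ is the last element of $D\cap Z$. We may also assume that $b$ is the last element of $Z$ in its block, and that $c$ is the first element outside $Z$ in its block. Put $T=Z\setminus\{b,d\}$. The four blocks are different, so the five sets are packed. Each of them contains all elements $x\prec a$ and no element $x\succ d$. All but $Tcd$ contain $a$ or omit $d$, and so have smaller $\omega-\alpha$ than $Z$. The set $Tcd$ has the same $\alpha$ and $\omega$ as $Z$ and a larger $\sigma$. This proves ($**$).

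Now suppose that $R\notin\St$ crosses no standard set but does cross a packed set. Let $Z$ be a simplest packed set that crosses $R$. It is not standard, so write $Z=Tbd$ as in ($**$). By the choice of $Z$, the set $R$ crosses none of $Tab$, $Tbc$, $Tcd$, $Tda$, and Lemma~\ref{lemma:square} gives $R=Tac$. Thus $R$ is itself packed and simpler than $Z$. It is not standard, so ($**$) applies to $R$, and the fifth set in ($**$) is then simpler than $R$ and crosses $R$. This contradicts the choice of $Z$. \qed

\subsection*{Proof of Lemma~\ref{lemma:count}}

We count the standard sets according to the values of $\alpha$ and $\omega$. Put $q_i=p_1+\dots+p_i$, so that $P_i$ occupies the positions $q_{i-1}+1,\dots,q_i$. Exactly one standard set has $\alpha>\omega$, namely the one occupying the first $k$ positions. For all the others $\alpha<\omega$, and these two positions lie in different blocks $P_i$ and $P_j$ with $i<j$. There are $\binom{2k}{2}-\sum_i\binom{p_i}{2}$ such pairs of positions.

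Fix one such pair. A packed set with these values of $\alpha$ and $\omega$ occupies the positions $1,\dots,\alpha-1$ and $q_{j-1}+1,\dots,\omega$, and
\[
\mu=k-(\alpha-1)-(\omega-q_{j-1})
\]
further positions in the blocks $P_{i+1},\dots,P_{j-1}$. Any alternation can be chosen to begin at $\alpha$ and end at $\omega$. So the set is standard exactly when it fills these blocks from the right: if it meets one of them, then it contains all the later ones. Hence the pair gives one standard set if $0\le\mu\le q_{j-1}-q_i$, and none otherwise. We count the two kinds of failure, which exclude each other.
\begin{itemize}
\item For fixed $\omega$, we have $\mu<0$ exactly when $q_{j-1}-(\omega-k-1)<\alpha\le q_{j-1}$. The lower bound is positive because $p_j\le k$, so there are $\max(0,\omega-k-1)$ such $\alpha$. The sum over $\omega$ is $\binom k2$.
\item For fixed $\alpha$, we have $\mu>q_{j-1}-q_i$ exactly when $q_i<\omega\le q_i+(k-\alpha)$. The upper bound is less than $2k$ because $p_i\le k$, so there are $\max(0,k-\alpha)$ such $\omega$. The sum over $\alpha$ is $\binom k2$.
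\end{itemize}
Therefore
\[
|\St|=1+\binom{2k}{2}-\sump-2\binom k2=k^2+1-\sump.
\]

Next, let $Q$ be one of the $2k$ cyclic intervals of size $k$ in $D$, taken in the cyclic order inherited from $[n]$. Let $Z_Q$ be the packed set with $|Z_Q\cap P|=|Q\cap P|$ for every block $P$. No four different blocks in cyclic order alternately meet $Q$ and $D\setminus Q$, so the same is true of $Z_Q$ and $D\setminus Z_Q$. Hence $Z_Q$ is standard, and by ($*$) it crosses no packed set. In particular $Z_Q\in\St\cap\A$.

These $2k$ sets are distinct. Suppose that $Z_Q=Z_{Q'}$ with $Q\ne Q'$. Then $Q\setminus Q'$ and $Q'\setminus Q$ are antipodal intervals of $D$, and every block that meets one of them meets both. Such a block spans one of the two gaps between these intervals, so there are at most two such blocks. A single one would contain two antipodal elements of $D$, contrary to $p_i\le k$. Two of them would cover $D$, contrary to $u\ge2$.

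Finally, suppose that $I,J$ is balanced, and apply Lemma~\ref{lemma:arcs} to a set $Z\in\St\cap\A$. The set $Z\cap D$ contains $D\cap U$ and avoids $V$. Slide its elements in $X$ and in $Y$ towards $U$, within $D\cap X$ and $D\cap Y$ respectively. This turns $Z\cap D$ into a cyclic interval $Q$ of $D$ without changing the number of its elements in any block. Thus $Z=Z_Q$, and $|\St\cap\A|=2k$. \qed

\section{The unbalanced case}\label{sec:unbalanced}

Lemma~\ref{lemma:standard} and the first statement of Lemma~\ref{lemma:count} hold for every crossing pair, and this is enough to bound the cluster distance.

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
Order the blocks arbitrarily, and extend $\St$ to a maximal weakly separated collection $\C\subset\Gr$. By Lemma~\ref{lemma:standard} we have $\C\setminus\St\subset\A$. Theorem~\ref{thm:purity} and Lemma~\ref{lemma:count} now give
\[
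d(I,J)\le|\C|-|\C\cap\A|=|\St|-|\St\cap\A|\le(k-1)^2-\sump.
\]
For a balanced pair, equality follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
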